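\documentclass[12pt, twoside, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{Two Fixed Point Theorems for\\ Commuting Contractive Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Continuous self-maps $f_1,\dots,f_n$ of a complete metric space form a $\lambda$-contractive family if each pair of points $x,y$ satisfies $d(f_i(x),f_i(y))\le\lambda d(x,y)$ for at least one $i$. Mili\'cevi\'c showed that three commuting maps of this kind have a common fixed point when $\lambda<10^{-23}$. We prove this for all $\lambda\le 1/100$, by a much shorter argument. We also show that for Lipschitz maps, and for a wider class including log-Lipschitz maps, the conclusion holds for every $n$ and every $\lambda<1$. This proves Austin's conjecture for such maps.
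\end{abstract}

\section{Introduction}
Throughout, $(X,d)$ is a non-empty complete metric space, and an \emph{operator} is a continuous map from $X$ to itself. For $0<\lambda<1$, a family $\{f_1,\dots,f_n\}$ is \emph{$\lambda$-contractive} if
\[\min_i d(f_i(x),f_i(y))\le\lambda d(x,y)\qquad\text{for all }x,y\in X.\]
It is \emph{contractive} if this holds for some such $\lambda$, and \emph{commuting} if its members commute in pairs. The case $n=1$ is the setting of Banach's fixed point theorem~\cite{Banach}.

Stein~\cite{Stein} conjectured that some composition of members of a contractive family always has a fixed point. For the family $\{f,f^2,\dots,f^n\}$, the map $f$ itself has one, by the Generalized Banach Contraction Theorem~\cite{Arva,MRS,MS}. In general the conjecture fails. Austin~\cite{Austin} gave a counterexample consisting of two $1$-Lipschitz maps, and Mili\'cevi\'c~\cite{MilCompact} gave one on a compact space. For commuting maps Austin obtained a positive result and proposed an extension of it.

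\begin{theorem}[\cite{Austin}]\label{thmAustin}
Two commuting operators which form a contractive family have a common fixed point.
\end{theorem}

\begin{conjecture}[\cite{Austin}]\label{conj}
Every finite commuting contractive family of operators has a common fixed point.
\end{conjecture}

For more than two arbitrary operators, the best published positive result known to us is due to Mili\'cevi\'c.

\begin{theorem}[\cite{Mil}]\label{thmMil}
Three commuting operators which form a $\lambda$-contractive family with $\lambda<10^{-23}$ have a common fixed point.
\end{theorem}

Larger families have been treated under additional hypotheses. Stein~\cite{Stein} found a composition with a fixed point for commuting Lipschitz maps whose Lipschitz constants satisfy certain conditions. Austin~\cite{Austin} proved his conjecture for uniformly continuous maps of a bounded space. Zhang~\cite{Zhang} obtained approximate common fixed points when the set of all words in the maps is equicontinuous.

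Our first result enlarges the range of $\lambda$ in Theorem~\ref{thmMil} by a factor of $10^{21}$. Its proof does not use that theorem.

\begin{theorem}\label{thmMain}
Three commuting operators which form a $\lambda$-contractive family with $\lambda\le1/100$ have a common fixed point.
\end{theorem}

Our second result removes the restrictions on both $n$ and $\lambda$, given a modulus of continuity. The space need not be bounded, and the constant $L$ is arbitrary. We write $\log_+=\max(\log,0)$.

\begin{theorem}\label{thmLip}
Let $\{f_1,\dots,f_n\}$ be a commuting contractive family on $X$. Suppose that there are $L\ge1$ and $0<\gamma<1/n$ such that, for all $i$ and all $x\ne y$,
\[d(f_i(x),f_i(y))\le\omega(d(x,y)),\qquad\text{where }\ \omega(t)=Lt\exp\big((\log_+(1/t))^{\gamma}\big).\]
Then $f_1,\dots,f_n$ have a common fixed point. In particular, Conjecture~\ref{conj} holds for Lipschitz maps.
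\end{theorem}

In both theorems the common fixed point is unique, because no member of the family could bring two such points closer.

\section{Main goal, notation and definitions}
We use the language of grids from~\cite{Mil}, and references to numbered statements there follow the arXiv version. Let $\{f_1,\dots,f_n\}$ be a commuting $\lambda$-contractive family of operators. Given $p\in X$, pull the metric back along the map $x\mapsto f_1^{x_1}\cdots f_n^{x_n}(p)$. This gives a pseudometric $d$ on $\mathbb N_0^n$, and we call the resulting space the \emph{grid} of $p$.

Let $o$ be the origin and $e_1,\dots,e_n$ the unit vectors, and put $\mathbf 1=(1,\dots,1)$ and $[n]=\{1,\dots,n\}$. We abbreviate
\[x^i=x+e_i,\qquad x^{ij}=x+e_i+e_j,\]
and so on. The points $x^i$ are the \emph{successors} of $x$, and the points $x-e_i$ are its \emph{predecessors}. A \emph{path} is a sequence in which each point is followed by one of its successors. We say that $i$ \emph{contracts} $x,y$ if $d(x^i,y^i)\le\lambda d(x,y)$. Every pair is contracted by some $i$.

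Put $\rho(x)=\max_i d(x,f_i(x))$ on $X$, and correspondingly $\rho(x)=\max_id(x,x^i)$ on the grid. If $i$ contracts $x,y$, then $d(x,y)\le\rho(x)+\lambda d(x,y)+\rho(y)$. Hence, both in $X$ and in the grid,
\begin{equation}\label{fni}
d(x,y)\le\frac{\rho(x)+\rho(y)}{1-\lambda}.
\end{equation}
This is \cite[Lemma 4.1]{Mil}. Our goal will always be to meet one of the following two criteria, which come from~\cite{Austin} and~\cite{Mil} respectively.

\begin{lemma}\label{approx}
If $\inf_X\rho=0$, there is a common fixed point.
\end{lemma}
\begin{proof}
A sequence along which $\rho\to0$ is Cauchy by \eqref{fni}. By continuity, every $f_i$ fixes its limit.
\end{proof}

\begin{lemma}\label{nested}
Let $n=3$. Suppose that a grid contains sets $F_1\supset F_2\supset\dots$ with $\diam F_t\to0$, each of which contains a point together with one of its successors. Then there is a common fixed point.
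\end{lemma}
\begin{proof}
For some $i$ and infinitely many $t$ there is a point $x_t$ with $x_t,x_t^i\in F_t$. The images of these points in $X$ converge to a fixed point of $f_i$. The set of fixed points of $f_i$ is closed and is preserved by the other two maps. These two form a contractive family on it, since $f_i$ contracts no pair of distinct fixed points. Now apply Theorem~\ref{thmAustin}.
\end{proof}

When $n=3$ and the letters $i,j,k$ appear together, they stand for $1,2,3$ in some order. A non-empty subset $S$ of the grid is a \emph{2-way set} if each of its points has exactly two successors in $S$. A \emph{quarter-plane} is a set of the form $x+\mathbb N_0e_i+\mathbb N_0e_j$. A finite family of sets is \emph{connected} if the graph joining the intersecting pairs is connected. In that case the diameter of the union is at most the sum of the diameters.

\section{Overview of the proofs}
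The proof of Theorem~\ref{thmMain} is by contradiction and occupies Sections~\ref{secBasic}--\ref{secFinal}. We place the origin at a point where $\rho$ is nearly minimal. Comparing a point $y$ with $o,e_1,e_2,e_3$ shows that, near the origin, the triples $(y^1,y^2,y^3)$ obey one of two rules. Under the \emph{majority} rule, each triple is close to a fixed triple in at least two coordinates. Under the \emph{parity} rule, each coordinate is close to one of two points, and the three choices have a fixed parity.

The majority rule leads to one of two forbidden configurations. The parity rule leads to a colouring of the grid in which each point has an even number of black successors. We then show that the diameters of both colour classes tend to zero as we move into the grid, and Lemma~\ref{nested} finishes the proof.

The use of 2-way sets and quarter-planes is due to Mili\'cevi\'c, and Lemmas~\ref{twoway} and~\ref{forbidden}(b) below are variants of \cite[Propositions 5.6 and 5.7]{Mil}. The two rules are a metric form of the classical description of the components of a $3$-edge-coloured complete graph. For related metric statements, see \cite[Lemma 5.5]{Mil} and~\cite{Pok}. The parity rule belongs to the case $i_1=i_2$ in the proof of \cite[Lemma 5.4]{Mil}. That case is treated there as immediate. We have not found an immediate argument for it, and so we treat the parity rule in full.

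Theorem~\ref{thmLip} is proved independently in Section~\ref{secLip}. We contract the pair $o,v$ many times, for many different vectors $v$. By the pigeonhole principle, many of the resulting pairs end near one another in the grid. The modulus of continuity lets us move them to a common base point, around which the grid is then almost periodic. An extremal argument in one period gives a point with small $\rho$.

\section{2-way sets and forbidden configurations}\label{secBasic}
Until the end of Section~\ref{secFinal}, we assume that $f_1,f_2,f_3$ satisfy the hypotheses of Theorem~\ref{thmMain} but have no common fixed point. We may take $\lambda=0.01$. By Lemma~\ref{approx}, $\inf_X\rho>0$. Choose $p$ with $\rho(p)$ close to this infimum and rescale the metric, so that in the grid of $p$
\begin{equation}\label{mu}
\rho(o)=1,\qquad \rho(x)>0.99\quad\text{for all }x.
\end{equation}
Put $\Omega=\{y:d(y,o)\le1.5\}$.

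Call a set $F$ \emph{forced in direction $k$} if it is the union of two non-empty sets $F',F''$ such that $k$ contracts every pair in $F'\times F''$.

\begin{lemma}\label{forced}
\begin{enumerate}[(a)]
\item If $F$ is forced in direction $k$, then $\diam(F+e_k)\le2\lambda\diam F$.
\item If a finite set $F$ contains points $x$ and $x^k$, then the sets $F+te_k$, $t\ge0$, cannot all be forced in direction $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), compare two points of the same part with a point of the other part. If (b) failed, the diameters of the sets $F+te_k$ would decay geometrically. Consecutive sets intersect, so Lemma~\ref{nested} would apply to the unions $\bigcup_{s\ge t}(F+se_k)$.
\end{proof}

\begin{lemma}\label{twoway}
Let $S$ be a bounded 2-way set. Suppose that whenever $i$ contracts $x,y\in S$, the set $S$ contains both or neither of $x^i,y^i$. Then $S$ contains a quarter-plane.
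\end{lemma}
\begin{proof}
Suppose that it does not. We shall find a 2-way subset of diameter at most $6\lambda\diam S$. Such a subset inherits all the assumptions on $S$, so iteration contradicts Lemma~\ref{nested}.

Say that $x\in S$ has type $i$ if $x^i\notin S$. Points of types $i$ and $j$ can only be contracted by $k$. If just one type occurs, $S$ contains a quarter-plane. If exactly the types $i$ and $j$ occur, then $S+e_k$ is the required subset, by Lemma~\ref{forced}(a).

If all three types occur, each set $S_k=S\cap(S+e_k)$ has diameter at most $2\lambda\diam S$. Their union is a 2-way set, so we are done if they are connected. Otherwise we may assume that $S_3$ is disjoint from $S_1\cup S_2$. If $y$ has type $2$, then $y^1,y^3\in S$. The point $y^{13}$ is not in $S$, since it would lie in $S_1\cap S_3$. So $y^3$ has type $1$. In the same way, if $y$ has type $1$, then $y^3$ has type $2$. Thus the types $1$ and $2$ alternate along a ray in direction $3$, which contradicts Lemma~\ref{forced}(b) for $F=\{y,y^3\}$.
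\end{proof}

\begin{lemma}\label{forbidden}
\begin{enumerate}[(a)]
\item There is no $x\in\Omega$ for which both $\{x,x^i,x^j\}$ and $\{x^k,x^{ik},x^{jk}\}$ have diameter at most $0.33$.
\item $\Omega$ contains no quarter-plane of diameter at most $0.33$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we find $x\in\Omega$ and $k$ with $\rho(x^k)\le0.03\,d(x,x^k)$. This is impossible. Indeed, \eqref{fni} would give
\[d(x,x^k)\le1.5+\frac{1+0.03\,d(x,x^k)}{0.99},\]
so that $d(x,x^k)<3$ and $\rho(x^k)<0.09$, contrary to \eqref{mu}.

(a) By \eqref{mu}, $R=d(x,x^k)>0.99$. If $i$ or $j$ contracted $x,x^k$, we would have $R\le0.66+0.01R$. So $k$ contracts this pair, and $\rho(x^k)\le\max(0.33,0.01R)$. By \eqref{mu} this means $\rho(x^k)\le0.01R$.

(b) Let the quarter-plane $S$ have directions $i,j$, and put $R=\inf_{x\in S}d(x,x^k)$. By \eqref{mu}, $R\ge0.99$. Choose $x\in S$ with $d(x,x^k)<1.1R$. Every $y\in\{x,x^i,x^j\}$ has $d(y,x^k)\le1.5R$. If some $l\ne k$ contracted $y,x^k$, then
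\[R\le d(x^l,x^{lk})\le d(x^l,y^l)+d(y^l,x^{lk})\le0.33+0.015R,\]
which is false. Hence $x^k,x^{ik},x^{jk}$ all lie within $0.015R$ of $x^{kk}$, and $\rho(x^k)\le0.03R$.
\end{proof}

\section{The structure of the grid near the origin}
Put $\varepsilon=0.055$ and $T=\{o,e_1,e_2,e_3\}$. The \emph{$\varepsilon$-ball} around $c$ is the set of grid points at distance at most $\varepsilon$ from $c$.

\begin{proposition}\label{dichotomy}
There are points $c_k,c'_k$ $(k\in[3])$ with $d(c_k,c_k')>0.33$, whose $\varepsilon$-balls $U_k,U_k'$ satisfy one of the following rules.
\begin{itemize}
\item \emph{Majority.} Every $y\in\Omega$ has $y^k\in U_k$ for at least two values of $k$.
\item \emph{Parity.} Every $y\in\Omega$ has $y^k\in U'_k$ for one or three values of $k$, and $y^k\in U_k$ for the other values.
\end{itemize}
\end{proposition}
\begin{proof}
The four points of $T+e_k$ have diameter at least $\rho(e_k)>0.99$. So for each $k$ we can split $T$ into two non-empty parts whose translates by $e_k$ are more than $0.33$ apart. As $\diam T\le2$, a pair contracted by $k$ is not separated by the $k$th split.

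The three splits define a map $T\to\{0,1\}^3$ with no constant coordinate and no two antipodal values. It therefore takes at least three values, and two of these have the same parity. By symmetry, let them be $000$ and $011$. A value with first coordinate $1$ must then be $101$ or $110$. Thus there are $p_1,p_2,p_3\in T$ such that the $k$th split separates $p_k$ from $p_i$ and $p_j$. Only $k$ can contract $p_i,p_j$, so $d(p_i^k,p_j^k)\le0.02$. Let $c_k$ be one of $p_i^k,p_j^k$, and let $c_k'=p_k^k$.

Take $y\in\Omega$. It is within $2.5$ of each $p_i$. Suppose first that some pair $y,p_i$ is contracted by some $k\ne i$. Then $d(y^k,c_k)\le0.045$. Also, $k$ cannot contract $y,p_k$, because $d(p_i^k,p_k^k)>0.05$. So some $l\ne k$ contracts that pair, and $d(y^l,c_l)\le0.045$. Call such a point $y$ \emph{regular}. If all points of $\Omega$ are regular, the majority rule holds.

Otherwise fix a point $z\in\Omega$ which is not regular. Every such point has $d(z^k,c_k')\le0.025$ for all $k$. If $y$ is regular and $k$ contracts $y,z$, then $d(y^k,c_k')\le0.03+0.025=\varepsilon$. Since $U_k\cap U_k'=\emptyset$, the parity rule holds.
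\end{proof}

\begin{proposition}\label{nomajority}
The majority rule does not hold.
\end{proposition}
\begin{proof}
Suppose that it does. Two of the sets $U_k$ contain a successor of $o$, and so lie in $\Omega$. If the third set meets one of them, it lies within $1+4\varepsilon$ of $o$, so it is also contained in $\Omega$.

Suppose that $U_1,U_2,U_3$ are connected. Their union $U$ then lies in $\Omega$ and has diameter at most $6\varepsilon=0.33$. Each point of $U$ has two successors in $U$, and by \eqref{mu} its third successor is more than $0.66$ away from every point of $U$. Lemma~\ref{twoway} gives a quarter-plane in $U$, contrary to Lemma~\ref{forbidden}(b).

We may therefore relabel so that $U_1\cup U_2\subset\Omega$ and $U_3$ is disjoint from $U_1\cup U_2$. Call a point \emph{inner} if it lies in $\Omega$ together with its successors. If $y$ is inner, then $y^{3j}\in U_j$ for some $j\in\{1,2\}$. The point $s=y^j$ then has $s^3\notin U_3$, so
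\begin{equation}\label{spine}
s^1\in U_1,\qquad s^2\in U_2,\qquad s^3\in U_1\cup U_2.
\end{equation}
In particular, $s$ is inner. Starting from the inner point $o$, we obtain a path $s_1,s_2,\dots$ with steps in directions $1$ and $2$, all of whose points satisfy \eqref{spine}. The set $U_1\cup U_2$ contains $s_2$ and its successors, so \eqref{mu} shows that $U_1\cap U_2=\emptyset$.

For a given $t$, consider the points $z_r=s_t+r(e_1-e_2)$ which lie in the quarter-plane $s_1+\mathbb N_0e_1+\mathbb N_0e_2$. We claim that
\begin{equation}\label{sides}
z_r\in U_1\ \ (r>0),\qquad z_r\in U_2\ \ (r<0),\qquad z_r^3\in U_3\ \ (r\neq0).
\end{equation}
The first two assertions are vacuous for $t=1$. Assume them for $t$. We have $z_0^1\in U_1$. If $r>0$ and $z_{r-1}^1\in U_1$, then $z_r^2=z_{r-1}^1\notin U_2$, so the majority rule gives $z_r^1\in U_1$ and $z_r^3\in U_3$. By induction this holds for all $r>0$. Symmetrically, $z_r^2\in U_2$ and $z_r^3\in U_3$ for $r<0$. Together with \eqref{spine}, this proves the third assertion for $t$ and the first two for $t+1$.

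By symmetry, we may assume that at least two of the three steps from $s_1$ to $s_4$ have direction $2$. Then $x=s_4+2(e_1-e_2)$ lies in the quarter-plane. By \eqref{sides} for $t=4$ and $t=5$, we have $x,x^1,x^2\in U_1$ and $x^3,x^{13},x^{23}\in U_3$. This contradicts Lemma~\ref{forbidden}(a).
\end{proof}

We turn to the parity rule. We call the vectors $000$, $011$, $101$, $110$ of $\mathbb F_2^3$ \emph{even}, and give them the \emph{types} $0,1,2,3$ respectively. Two distinct even vectors agree in exactly one coordinate. This coordinate is $k$ for the pairs of types $\{0,k\}$ and $\{i,j\}$.

\begin{lemma}\label{matrix}
Consider a symmetric $3\times3$ matrix over $\mathbb F_2$ with even rows. If two rows vanish, so does the third. If no row vanishes, then the rows have types $1,2,3$ in some order, and the zero entries occupy the positions of the identity permutation or of a transposition.
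\end{lemma}
\begin{proof}
The columns are even, so the rows sum to zero. Three non-zero even vectors with sum zero are distinct. The positions of their zeros define a permutation, which is an involution by symmetry.
\end{proof}

Let $K_t=t\mathbf 1+\mathbb N_0^3$. A \emph{parity colouring} is a colouring of $K_1$ in white and black with two properties. First, every point has an even number of black successors. Second, $x^i$ and $y^i$ have the same colour whenever $i$ contracts $x,y\in K_1$. Put
\[\eta(y)=0.01\,d(y,o)+0.07.\]

\begin{proposition}\label{colouring}
The grid is bounded, and it has a parity colouring with one of the following properties.
\begin{enumerate}[(I)]
\item No white point has three white successors.
\item There is a point $q$ such that, for all $y\in K_1$ and $k\in[3]$, we have $d(y^k,e_k)\le\eta(y)$ if $y^k$ is white, and $d(y^k,q)\le\eta(y)$ if $y^k$ is black.
\end{enumerate}
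\end{proposition}
\begin{proof}
The parity rule holds. Let $A_k$ be the one of $U_k,U_k'$ which contains $e_k$, and let $B_k$ be the other. These sets have diameter at most $0.11$ and are more than $0.22$ apart. The \emph{pattern} of $y\in\Omega$ is the vector whose $k$th entry is $0$ if $y^k\in A_k$ and $1$ if $y^k\in B_k$. It is even, and we call its type the type of $y$. The origin has type $0$. Since $\lambda\diam\Omega\le0.03$, two points of $\Omega$ can only be contracted in a direction in which their patterns agree.

Say that $B_k$ is \emph{attached} if its component in the intersection graph of the six sets contains some $A_l$. Every $A_l$ and every attached $B_k$ lies within $1+8\varepsilon<1.5$ of $o$, and so is contained in $\Omega$. An unattached $B_k$ is disjoint from all these sets. We distinguish four cases.

\medskip
\emph{Case 1. Exactly two sets are attached, say $B_1$ and $B_2$.} Suppose that $y\in\Omega$ and $y^3\in A_3$, and let $i\in\{1,2\}$. Then $y^i$ and $y^{3i}$ lie in $A_i\cup B_i$. So $y^i\in\Omega$ and $y^{i3}\notin B_3$, which gives $y^{i3}\in A_3$. Starting from $o$, we find that $A_3$ contains a quarter-plane. This contradicts Lemma~\ref{forbidden}(b).

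\medskip
\emph{Case 2. Exactly one set is attached, say $B_1$.} Let $y\in\Omega$ have type $0$, and let $l\in\{2,3\}$. Then $y^{l1}\in A_1\cup B_1$, so $y^{1l}\notin B_l$. Hence $y^1$ has type $0$. It follows that the points $x_t=te_1$, $t\ge1$, lie in $A_1$ and have type $0$.

For $l\in\{2,3\}$, the first successor of $x_t^l$ is $x_{t+1}^l\in A_l$, and $A_l$ cannot meet both $A_1$ and $B_1$. So either $x_t^l$ has type $0$ or $1$ for all $t$, or it has type $2$ or $3$ for all $t$.

Suppose that the first alternative holds for some $l$, say for $l=2$. Then $A_2$ meets $A_1$. If some $x_t^2$ had type $0$, the points $x_t,x_t^1,x_t^2$ would lie in $A_1\cup A_2$ and their third successors would lie in $A_3$, contrary to Lemma~\ref{forbidden}(a). So every $x_t^2$ has type $1$. The sets $\{x_t,x_{t+1},x_t^2\}$ are then all forced in direction $1$, contrary to Lemma~\ref{forced}(b).

Thus $x_t^2$ and $x_t^3$ always have types in $\{2,3\}$. If the two types were equal, $x_t^{23}$ would lie in $A_2\cap B_3$ or in $A_3\cap B_2$, and these sets are empty. So the sets $\{x_t^2,x_t^3,x_{t+1}^2,x_{t+1}^3\}$ are all forced in direction $1$, which is again impossible.

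\medskip
\emph{Case 3. All three sets are attached.} Now $\Omega$ contains the successors of all its points, so it is the whole grid. Each point of $K_1$ lies in $A_k\cup B_k$ for every $k$. The union of a component of the intersection graph has diameter at most $12\varepsilon=0.66$, so by \eqref{mu} the set $K_1$ meets at least two components. Each of them contains $A_k$ or $B_k$ for every $k$. Hence there are exactly two components, and each contains exactly one of $A_k,B_k$ for every $k$. Their unions have diameter at most $0.33$, so by \eqref{mu} they are more than $0.33$ apart.

Use these two unions as the colour classes. The number of successors of a point in a given class has constant parity. It is even for one of the classes, which we call black. This is a parity colouring, and (I) follows from \eqref{mu}.

\medskip
\emph{Case 4. No set is attached.} Since no $B_k$ meets any $A_l$, the patterns of $e_1,e_2,e_3$ are the rows of a symmetric matrix. If the $k$th row vanished, so would the $k$th column. Then $A_k$ would contain $e_k$ and all its successors, contrary to \eqref{mu}. By Lemma~\ref{matrix}, the points of $T$ have all four types.

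It follows that $T+e_k$ consists of $e_k$, a point of $A_k$ within $0.01$ of $e_k$, and a pair $Q_k\subset B_k$ of diameter at most $0.02$. By Lemma~\ref{matrix}, we have $e_i+e_j\in Q_i\cap Q_j$ for at least two pairs $\{i,j\}$. So $Q=Q_1\cup Q_2\cup Q_3$ has diameter at most $0.06$. Fix $q\in Q$ and put $R=\min_kd(e_k,q)$. Since $\rho(e_k)>0.99$, we have $R>0.93$. Also $d(o,q)\le R+1$.

Consider any point $y$ with $d(y,o)\le2R+1$, so that $\eta(y)\le0.02R+0.08<0.11R$. Put $u_k=0$ if $d(y^k,e_k)\le\eta(y)$, and $u_k=1$ if $d(y^k,q)\le\eta(y)$. These conditions exclude each other. If neither holds, leave $u_k$ undefined. Contracting $y$ with each point of $T$, we see that $u$ agrees with every even vector in some coordinate. This is only possible if $u$ is fully defined and even. In particular, the successors of $y$ are within $1.11R+1$ of $o$.

By induction, all points of the grid satisfy $d(y,o)\le2R+1$. Colour a point of $K_1$ white if it is within $0.11R$ of some $e_k$, and black if it is within $0.11R$ of $q$. The two classes are at least $0.78R$ apart, while the grid has diameter less than $7R$. So this is a parity colouring satisfying (II).
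\end{proof}

\section{Final contradiction}\label{secFinal}
Fix the colouring given by Proposition~\ref{colouring}, and regard white as $0$ and black as $1$. From now on, the \emph{type} of $y\in K_1$ is the type of the vector of colours of $(y^1,y^2,y^3)$. So $y$ has type $0$ if all its successors are white, and type $k$ if only $y^k$ is white. In particular, every point has a white successor. Lemma~\ref{matrix} applies to the matrix of colours of the points $y^{ij}$, whose rows give the types of $y^1,y^2,y^3$.

Write $y_{i/k}=y+e_i-e_k$. This is the predecessor of $y^i$ in direction $k$. The successors of $y-e_k$ are $y$, $y_{i/k}$ and $y_{j/k}$. Hence, for $y\in K_2$ and every $k$,
\begin{equation}\label{hexagon}
\text{if $y$ is black, then exactly one of $y_{i/k}$, $y_{j/k}$ is black.}
\end{equation}

For colours $\alpha,\beta\in\{w,b\}$ and a given $t$, put
\[E_k^{\alpha\beta}=\{y^k:\ y\in K_t\text{ has colour }\alpha\text{ and }y^k\text{ has colour }\beta\}.\]
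For each $k$, every point of $K_{t+1}$ of colour $\beta$ lies in $E_k^{w\beta}\cup E_k^{b\beta}$. Let $\delta_t^\alpha$ be the diameter of the set of points of colour $\alpha$ in $K_t$. By Lemma~\ref{forced}(a),
\begin{equation}\label{small}
\begin{aligned}
\diam E_k^{\alpha w}&\le2\lambda\delta_t^\alpha&&\text{if both types $0,k$ occur in colour $\alpha$ in $K_t$},\\
\diam E_k^{\alpha b}&\le2\lambda\delta_t^\alpha&&\text{if both types $i,j$ occur in colour $\alpha$ in $K_t$}.
\end{aligned}
\end{equation}
Our aim is to cover each colour class by a connected family of such small sets.

In case (II), call a white point \emph{near} if it is within $0.09$ of one of $e_1,e_2,e_3$. If $y$ is near and $y^k$ is white, then $d(y^k,e_k)\le\eta(y)<0.09$, so $y^k$ is near. Say that the directions $i$ and $j$ \emph{merge} if some white point equals both $y^i$ and $z^j$, with $y$ and $z$ near.

\begin{lemma}\label{near}
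Suppose that (II) holds.
\begin{enumerate}[(a)]
\item All but finitely many points of an infinite white path are near.
\item If two different pairs of directions merge, then no near point has type $0$.
\item If $y^1,y^2,y^3$ are all near, then none of them has type $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Along a white path, $d(y^k,o)\le1.07+0.01\,d(y,o)$. So the distance from $o$ is eventually at most $2$, and the next point is then near. This proves (a).

If $i$ and $j$ merge, then $d(e_i,e_j)\le0.18$. Under the hypothesis of (b), the set of near points therefore has diameter at most $0.54$, and (b) follows from \eqref{mu}.

For (c), if $y^i$ had type $0$, the white points $y^{ij}$ and $y^{ik}$ would show that $i$ merges with both $j$ and $k$. This contradicts (b).
\end{proof}

\begin{lemma}\label{blacktypes}
Every $K_t$ contains a black point of non-zero type and a black point of type $0$.
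\end{lemma}
\begin{proof}
Suppose that all black points of $K_t$ have type $0$. A point of $K_t$ of non-zero type has two black successors, so by Lemma~\ref{matrix} all its successors have type $0$. Thus an infinite white path in $K_t$ contains infinitely many points of type $0$. This rules out (I). In case (II) it gives a near point of type $0$ in $K_t$.

Let $x$ be any such point. By Lemma~\ref{near}(c), its successors have non-zero types, so all six of their successors have type $0$. The white points among these six are near, and they correspond to the identity or to a transposition.

Suppose that they correspond to a transposition, so that, say, $x^{12}$ and $x^{33}$ are white. Then $1$ and $2$ merge, and $x^{112},x^{122},x^{123},x^{133}$ are near. The successors of $x^{123}$ are
\[(x^{123})^1=(x^{112})^3,\qquad(x^{123})^2=(x^{122})^3,\qquad(x^{123})^3=(x^{133})^2.\]
One of them is white, so $3$ merges with $1$ or with $2$. This contradicts Lemma~\ref{near}(b).

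Hence, for every such $x$, the points $x^{12},x^{13},x^{23}$ are black, and $x^{11},x^{22},x^{33}$ are again near points of type $0$. Applying this to $x^{ii}$, we find that $(x^{123})^i=(x^{ii})^{jk}$ is black for every $i$. This is impossible, which proves the first assertion.

Now suppose that no black point of $K_t$ has type $0$. Then the black points of $K_t$ form a 2-way set, and by Lemma~\ref{twoway} they contain a quarter-plane $S$, say in directions $1,2$. The quarter-plane $S+e_3$ is white. A point with two white successors has three, so $S+me_3$ is white for all $m\ge1$. Then some $K_s$ is entirely white, contrary to the first assertion.
\end{proof}

From now on we take $t$ so large that the black points of $K_s$ have the same set of types for all $s\ge t$.

\begin{lemma}\label{cover}
\begin{enumerate}[(a)]
\item For some $k$, the set $E_k^{bb}$ is either empty, or has diameter at most $2\lambda\delta_t^b$ and meets some $E_l^{wb}$.
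\item For some $k$, the set $E_k^{bw}$ has diameter at most $2\lambda\delta_t^b$ and meets some $E_l^{ww}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $k$ is the only non-zero type of black points in $K_t$, then $E_k^{bb}$ is empty. So suppose that types $i$ and $j$ both occur. By \eqref{small}, we may assume that no point of $E_k^{bb}$ has a white predecessor in $K_t$.

Let $y\in K_{t+1}$ be black of type $i$. Then $y^k\in E_k^{bb}$, so $y_{k/i}$ is black. By \eqref{hexagon}, $y_{j/i}$ is white. Thus the black point $y^j$ has a white predecessor, so $y^j\notin E_k^{bb}$. This means that $y_{j/k}$ is white, and so $y_{i/k}$ is black. By symmetry, $z_{j/k}$ is black for every black $z\in K_{t+1}$ of type $j$.

Now choose such a $y$ in $K_{t+2}$, and consider the black point $z=y_{k/i}$. Its successor $z^i=y^k$ is black, so $z$ has type $j$ or $k$. Since $z_{j/k}=y_{j/i}$ is white, its type is $k$. So types $i$ and $k$ both occur, and \eqref{small} applies to $E_j^{bb}$. This set contains $y^j\in E_i^{wb}$, so $j$ is a suitable direction.

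(b) By Lemma~\ref{blacktypes}, there are black points of some type $k\ne0$, and there is a black point $y\in K_{t+1}$ of type $0$. So \eqref{small} applies to $E_k^{bw}$. If $y_{k/i}$ or $y_{k/j}$ is white, then $y^k\in E_k^{bw}$ has a white predecessor. Otherwise $y_{j/i}$ and $y_{i/j}$ are white, by \eqref{hexagon}. One of $y_{i/k},y_{j/k}$ is black, say $y_{j/k}$. Then $y^j\in E_k^{bw}\cap E_i^{ww}$.
\end{proof}

\begin{lemma}\label{rigid}
For all large $t$, the following hold in $K_t$.
\begin{enumerate}[(a)]
\item A point of type $0$ has no successor of type $0$.
\item No white point has three white predecessors.
\end{enumerate}
\end{lemma}
\begin{proof}
If either assertion fails in $K_t$, there is a white point of type $0$ in $K_{t-1}$. This is clear for (a). For (b), suppose that $y^{12},y^{13},y^{23}$ are white. Then $y^1,y^2,y^3$ all have type $0$, and one of them is white. This settles case (I).

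In case (II), it is enough to show that all white points of $K_t$ are near when $t$ is large, since parts (c) and (b) of Lemma~\ref{near} then give the two assertions. Let $r_t$ be the supremum of $d(y,o)$ over white $y\in K_t$, and put $\eta_t=0.01r_t+0.07$. By (II), every $E_l^{wb}$ lies within $\eta_t$ of $q$, and $E_l^{ww}$ lies within $\eta_t$ of $e_l$. By Lemma~\ref{cover}(b), every white point of $K_{t+1}$ is within $\eta_t+0.02\delta_t^b$ of some $e_l$. Using also Lemma~\ref{cover}(a), we get
\[r_{t+1}\le1+\eta_t+0.02\delta_t^b,\qquad\delta_{t+1}^b\le2\eta_t+0.02\delta_t^b.\]
The sequences $r_t,\eta_t,\delta_t^b$ decrease to finite limits $r,\eta_\infty,\delta$. These satisfy $0.02\delta\le0.041\eta_\infty$ and $r\le1+1.041\eta_\infty$. Hence $\eta_\infty<0.081$ and $\eta_\infty+0.02\delta<0.09$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Let $t$ be large, and let $y\in K_{t+3}$ be a black point of type $0$.

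We first show that black points of every type $l\in[3]$ occur in $K_t$. Suppose that type $l$ is missing. By \eqref{hexagon}, there is $i\neq l$ for which $z=y_{i/l}$ is black. As $z^l=y^i$ is white, $z$ has type $0$. Two successors of $y-e_l$ thus have type $0$, and by Lemma~\ref{matrix} so has the third. The same argument applies to $z$ in place of $y$. Put $u=y-2e_l$, so that $u^l=y-e_l$ and $u^i=z-e_l$. We have shown that $u^{lab}$ and $u^{iab}$ are white for all $a,b\in[3]$. Now let $u^{123a}$ be a white successor of $u^{123}$. Each of its predecessors $u^{12a},u^{13a},u^{23a}$ involves the index $l$ or the index $i$, so all three are white. This contradicts Lemma~\ref{rigid}(b).

Put $\delta_t=\max(\delta_t^w,\delta_t^b)$. By \eqref{small}, the three sets $E_k^{bw}$ have diameter at most $2\lambda\delta_t$. By Lemma~\ref{rigid}(b), they cover the white points of $K_{t+1}$. For each $l$ there is $i\ne l$ with $y_{i/l}$ black, and then $y^i\in E_l^{bw}\cap E_i^{bw}$. So each of the three sets meets another, and they are connected. Hence $\delta_{t+1}^w\le6\lambda\delta_t$.

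By Lemmas~\ref{rigid}(a) and~\ref{matrix}, the white points $y^1,y^2,y^3$ have types $1,2,3$ in some order. So the three sets $E_k^{wb}$ have diameter at most $2\lambda\delta_t$. At least two of $y^{12},y^{13},y^{23}$ are black, so these sets are also connected. Lemma~\ref{cover}(a) now gives $\delta_{t+1}^b\le8\lambda\delta_t$.

Therefore $\delta_t\to0$. The sets of white points of $K_t$ satisfy the hypotheses of Lemma~\ref{nested}, so there is a common fixed point after all. This contradiction completes the proof.
\end{proof}

\section{Families of arbitrary size}\label{secLip}
We now drop the standing assumptions of Sections~\ref{secBasic}--\ref{secFinal}.

\begin{proof}[Proof of Theorem~\ref{thmLip}]
Let the family be $\lambda$-contractive, and work in the grid of any point. The maps are continuous, so by Lemma~\ref{approx} it is enough to show that $\inf\rho=0$. For $a\in\mathbb N_0^n$, let $|a|$ be the sum of its coordinates.

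Fix $\beta$ with $\gamma<\beta<1/n$. For a large integer $k$, put
\[M=\lceil k^\beta\rceil,\qquad N=M^{n-1}+1,\qquad L_k=L\exp\big((k\log(1/\lambda))^\gamma\big).\]
The function $\omega$ is increasing on $(0,1/e]$, so $\omega(t)\le L_k\max(t,\lambda^k)$ for all $t>0$. By induction,
\begin{equation}\label{shift}
d(x+a,y+a)\le L_k^{|a|}\max(d(x,y),\lambda^k).
\end{equation}
Call $a\in\mathbb N_0^n$ \emph{short} if $|a|\le2n(k/M+N)$. Since $\gamma<\beta$ and $(n-1)\beta+\gamma<1$, we have $L_k^{|a|}=e^{o(k)}$ uniformly over short vectors, as $k\to\infty$. Call a distance \emph{negligible} if it is at most $\lambda^ke^{o(k)}$, where the bound is uniform in all the choices made below. By \eqref{shift}, a negligible distance stays negligible when both points are translated by a short vector.

\medskip
\emph{Step 1. Finding approximate periods.} Let $v\in\{0,\dots,N-1\}^n$. Summing \eqref{shift} along a path from $o$ to $v$ gives $d(o,v)\le|v|L_k^{|v|}\max(\rho(o),1)\le e^{o(k)}$. Contract the pair $o,v$ a total of $k$ times in succession. This gives a vector $a(v)$ with $|a(v)|=k$ such that $d(a(v),a(v)+v)$ is negligible.

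Divide $[0,k]$ into $M$ intervals of equal length, and classify the vectors $v$ by the intervals containing the first $n-1$ coordinates of $a(v)$. Some class $V$ has at least $N^n/M^{n-1}>N^{n-1}$ elements. On $V$, each of these coordinates varies by at most $k/M$, and the last coordinate varies by at most $(n-1)k/M$. Let $z$ be the coordinatewise maximum of the vectors $a(v)$, $v\in V$. Then $z-a(v)$ is short, so $d(z,z+v)$ is negligible for every $v\in V$.

As $|V|>N^{n-1}$, for each $j$ the set $V$ contains two vectors $v$ and $v+m_je_j$ with $1\le m_j<N$. The distance $d(z+v,z+v+m_je_j)$ is negligible. Put $w=z+N\mathbf 1$. Another short translation shows that
\begin{equation}\label{period}
d(x,x+m_je_j)\text{ is negligible for all }j\in[n]\text{ and }x\in w+\{0,\dots,N\}^n.
\end{equation}

\medskip
\emph{Step 2. Minimizing over one period.} Let $F=w+\prod_j\{0,\dots,m_j-1\}$. Fix $i\in[n]$, put $g(x)=d(x,x^i)$, and choose $x\in F$ with $g(x)$ minimal. Some $j$ contracts $x,x^i$, so $g(x^j)\le\lambda g(x)$. If $x^j\in F$, this gives $g(x)=0$. Otherwise $x^j=y+m_je_j$ for some $y\in F$, and
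\[g(x)\le g(y)\le d(y,y+m_je_j)+\lambda g(x)+d(y^i,y^i+m_je_j).\]
By \eqref{period}, $g(x)$ is negligible in both cases. The vector $w+N\mathbf 1-x$ is short, so $g(w+N\mathbf 1)$ is negligible too.

The point $w+N\mathbf 1$ does not depend on $i$. Hence $\rho(w+N\mathbf 1)\le\lambda^ke^{o(k)}$, which tends to $0$ as $k\to\infty$.
\end{proof}

\section{Concluding Remarks}
Both rules of Proposition~\ref{dichotomy} occur in pseudometric grids. Colour $x\in\mathbb N_0^3$ white when $x_1+2x_2\equiv0\pmod3$, and black otherwise. Then every point has exactly two black successors. Alternatively, colour $x$ white when $x_1+2x_2+4x_3\equiv1,2$ or $4\pmod 7$. Since $\{1,2,4\}$ meets each of its other translates modulo $7$ exactly once, every point then has zero or two black successors, and every white point has two.

In either example, let the distance be $0$ between points of equal colour and $1$ otherwise. The grid is $\lambda$-contractive for every $\lambda$, and $\rho$ is identically $1$. This answers \cite[Question 9.2]{Mil}, which asks whether $\inf\rho$ can be positive in a contractive grid. It also shows that \eqref{mu} alone cannot give a contradiction, so a limiting argument such as Lemma~\ref{nested} is needed.

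We do not claim that the constant $1/100$ or the exponent $1/n$ is optimal, and our theorems do not settle Conjecture~\ref{conj} for arbitrary operators. We end with three questions that our methods leave unanswered.

\begin{question}
What is the supremum of the values of $\lambda$ for which the conclusion of Theorem~\ref{thmMain} holds?
\end{question}

\begin{question}
Does Theorem~\ref{thmMain} hold for four operators, with some smaller positive constant in place of $1/100$?
\end{question}

\begin{question}
Does Theorem~\ref{thmLip} hold for maps which are H\"older continuous at small distances?
\end{question}

\end{document}
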